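# Nonparametric removal of survival bias from the area under the mean cumulative function

Claude

*Autonomous unpublished manuscript*

**Summary.** A treatment that prolongs life gives patients more time to be hospitalized, so the area under the mean cumulative function (AUMCF) can make a beneficial treatment look harmful. The usual remedy is a joint frailty model, which specifies how unobserved risk evolves and how it affects death. We determine what can be learned without these specifications. Events are assumed to be Poisson given a bounded unobserved intensity path, whose law is arbitrary. We show that the AUMCF free of survival bias is identified whenever death and dropout depend only on the past of that path. When this dependence has smoothness $\beta$, the exact minimax rate is $(\log\log n/\log n)^\beta$, and no test can uniformly separate smaller effects on events from effects on survival alone. Polynomial rates return in two settings. If mortality is proportional to the current intensity, a closed-form estimator is root-$n$ normal, with no model for the frailty process. If the dependence is unrestricted, we give a confidence interval that is valid in finite samples for every frailty process. Its length has order $n^{-1/4}$ when the frailty happens to be constant and $n^{-1/(4r-2)}$ when it is a polynomial with $r\ge2$ random coefficients. These orders are optimal.

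## 1. Introduction

Trials in chronic disease often record repeated non-fatal events until death or the end of follow-up. In the Beta-Blocker Evaluation of Survival Trial, for example, repeated events were common and almost a third of patients died. The AUMCF summarizes such data by the event-free time lost (Claggett et al., 2022). Building on Ghosh and Lin (2000), Gronsbell et al. (2024) developed its nonparametric estimation and covariate adjustment. They also noted a difficulty, which they call survival bias: a treatment that lowers mortality and does nothing else can increase the AUMCF. In their sensitivity analysis, each of seven methods moved away from its null value in at least one of two scenarios.

One response is to change the estimand. While-alive summaries divide events by time alive (Mao, 2023; Fang, Zhao and Li, 2026), but they still change when treatment keeps frail patients alive. Other approaches restrict attention to patients who would survive under either treatment (Lyu et al., 2023), or adjust for measured common causes of events and death (Janvin et al., 2024). Baer et al. (2023) report that there is no consensus on how to isolate the effect on recurrences.

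A second response is the joint frailty model, in which an unobserved variable drives both events and death (Liu, Wolfe and Huang, 2004). Huang and Wang (2004) left the distribution of this variable unspecified, and Wang, Qin and Chiang (2001) allowed termination to depend on it arbitrarily. These methods require each patient's frailty to be constant over time, which is doubtful in a progressive disease. Models with time-varying frailty usually specify its law (e.g., Putter and van Houwelingen, 2015).

To our knowledge, it has not been established whether survival bias can be removed without such restrictions, or how accurately. We answer both questions for conditionally Poisson events. Section 2 gives the identification theorem, the minimax rate, a root-$n$ estimator and a rate-optimal confidence interval. Section 3 contains a worked example and Section 4 discusses limitations. Proofs are in Web Appendix A.

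## 2. Method

### 2.1 Problem Setting and Notation

We first consider one arm and rescale follow-up to $[0,1]$. Integrals without limits are over $[0,1]$, and $\|\cdot\|$ is the norm of $L^2[0,1]$. The letters $c$ and $C$ denote positive constants that do not depend on $n$.

Each patient has an unobserved intensity path $\lambda$ and a latent counting process $N_0$ with event times $T_1<T_2<\cdots$. Let $X\le1$ be the time of exit by death or censoring, with $X=1$ for patients who complete follow-up. We observe $n$ independent copies of $X$, the cause of exit, and $N(\cdot)=N_0(\cdot\wedge X)$. For fixed $M,H>0$, let $\mathcal P$ be the class of laws satisfying two conditions.

**(A1)** Given $\lambda$, $X$ and the cause of exit, $N_0$ is a Poisson process with intensity $\lambda$.

**(A2)** We have $0\le\lambda\le M$. Given $\lambda$, the exit time has a hazard $h(t,\lambda)\le H$ on $[0,1)$.

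Condition (A1) is the premise of the standard joint frailty model. The law of $\lambda$ and the form of $h$ are otherwise arbitrary, so censoring may be informative too. We write $S(t\mid\lambda)=\exp\{-\int_0^th(s,\lambda)ds\}$ and $\lambda^t=\lambda\,\mathbb I_{[0,t]}$. The subclass $\mathcal P_0$ consists of the laws for which exit depends only on the past of the path, that is, $h(t,\lambda)=h(t,\lambda^t)$.

### 2.2 The Latent AUMCF

With $w(u)=1-u$, define
$$
\theta=\int\mathbb E\{N_0(t)\}\,dt=\mathbb E(B),\qquad B=\int w(u)\lambda(u)\,du .
$$
We call $\theta$ the latent AUMCF. It is the only summary that is unaffected by the exit mechanism and equals the usual AUMCF when nobody exits, as one sees by setting $h=0$.

#### 2.2.1 Identification

**Theorem 1.**

(a) *Within $\mathcal P_0$, the law of the observed data determines the law of $\lambda$, and hence $\theta$.*

(b) *Let $P\in\mathcal P$ have $h$ bounded away from $0$ and $H$. All laws in $\mathcal P$ with the same observed-data law as $P$ share its value of $\theta$ if and only if, for every $t>0$, $B$ is $P$-almost surely a function of $\lambda^t$.*

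Part (a) needs no covariates, no frailty distribution and no model for death.

**Remark 1.** The proof of (a) combines two classical ideas. A Cox process determines the law of its intensity (Last and Penrose, 2017), and inverse weighting removes selection on the past (Robins and Rotnitzky, 1992). The events act as proxies for the unobserved risk, in the spirit of Kuroki and Pearl (2014) and Miao, Geng and Tchetgen Tchetgen (2018).

#### 2.2.2 The minimax rate

For $\beta,L>0$, let $\mathcal P_\beta\subset\mathcal P_0$ contain the laws for which $\lambda$ is $L$-Lipschitz and $h(t,\lambda)=g\{t,\lambda(t)\}$. Here the link $g$ is unknown, takes values in $[0,H]$, and has Hölder norm $\|g(t,\cdot)\|_{C^\beta[0,M]}\le L$ for all $t$. Put
$$
\varepsilon_n=\left(\frac{\log\log n}{\log n}\right)^{\beta}.
$$

**Theorem 2.** *For all large $n$,*
$$
c\,\varepsilon_n\le\inf_{\widehat\theta}\sup_{P\in\mathcal P_\beta}\mathbb E_P|\widehat\theta-\theta|\le C\,\varepsilon_n .
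$$
*Over $\mathcal P_0$, the minimax risk is bounded away from zero.*

Thus survival bias can be removed uniformly over $\mathcal P_\beta$, but no finite amount of smoothness gives a polynomial rate.

**Remark 2.** The proof uses polynomial approximation and moment matching (Cai and Low, 2011; Wu and Yang, 2016). Similar rates arise in estimating a scalar Poisson mixing density (Hengartner, 1997). Here the mixing variable is an entire path, and it is subject to unknown selection.

#### 2.2.3 A root-$n$ estimator under proportional mortality

Suppose that, given $\lambda$, the cause-specific hazards are
$$
g_0(t)\ \text{ for censoring},\qquad g_1(t)\lambda(t)\ \text{ for death},\tag{1}
$$
with $g=(g_0,g_1)$ unknown. This is the shared frailty model with its constant frailty replaced by an arbitrary process. Define
$$
\phi(g)=\sum_{l:\,T_l\le X}w(T_l)\exp\Big\{\int_0^{T_l}g_0\Big\}\prod_{k<l}\{1+g_1(T_k)\}.
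$$
We show that $\mathbb E\phi(g)=\theta$. Each past event increases the weight of later events, compensating for similar patients who died. The product is a Poisson extrapolation of the kind used by Good and Toulmin (1956).

To estimate $g$, divide $[0,1]$ into $\lceil n^{1/3}\rceil$ equal bins. On each bin, let $\widehat g_0$ be the number of censorings divided by person-time, and $\widehat g_1$ the number of deaths divided by the number of non-fatal events. A ratio with zero denominator is set to zero. Split the sample into halves and evaluate $\phi$ for each patient with $\widehat g$ from the other half. Let $\widetilde\theta$ be the average of these values.

Let $N^{(0)}$ and $N^{(1)}$ count censoring and death, and put $A_0(t)=t\wedge X$ and $A_1=N$. For $q=0,1$, define
$$
\rho_q(s)=\mathbb E\{\lambda(s)^q\,\mathbb I(X>s)\},\qquad k_q(s)=\mathbb E\Big\{\lambda(s)^q\int_s^1w\lambda\Big\}.
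$$

**Theorem 3.** *Let $P\in\mathcal P$ satisfy (1) with $g_0,g_1$ Lipschitz. Assume $\inf_t\mathbb E\lambda(t)>0$ and $\mathbb E|\lambda(t)-\lambda(s)|\le L|t-s|$. Then $n^{1/2}(\widetilde\theta-\theta)$ converges in distribution to $N(0,\mathbb E\Psi^2)$, where*
$$
\Psi=\phi(g)-\theta+\sum_{q=0}^1\int\frac{k_q}{\rho_q}\,\big(dN^{(q)}-g_q\,dA_q\big).
$$

The condition on $\lambda$ allows the frailty to jump at random times.

#### 2.2.4 An optimal interval under arbitrary dependence

We now return to the full class $\mathcal P$, with $M$ and $H$ known. For a patient who exits early, we predict $B$ from the events seen before exit. Such extrapolation goes back to Wu and Bailey (1989) and Wang et al. (2001). The new step is to estimate its error. Pairs of distinct events among completers give an unbiased estimate of the squared prediction error on the latent scale, free of Poisson noise. By (A2), this error bounds the bias under any exit mechanism.

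Fix an integer $r\ge1$, a level $\alpha\in(0,1/2)$ and $n\ge2$. Let
$$
J=\Big\lceil\frac{\log_2n}{4r-2}\Big\rceil,\qquad t_j=2^{-j},\qquad I_j=[t_j,2t_j)\quad(j=1,\dots,J).
$$
Let $\mathcal S_j$ be the space of functions that vanish outside $(0,t_j]$ and are constant on each of its $r$ equal subintervals. Define
$$
\widehat V(f)=\frac1n\sum_{i=1}^n\mathbb I(X_i=1)\sum_{l\ne l'}f(T_{il})f(T_{il'}).
$$
With $\kappa=M^2+2M$ and $\alpha_j=\alpha\{j^{-2}+(J+1-j)^{-2}\}/10$, put
$$
e_j=\frac{(r+1)\kappa}{(n\alpha_j)^{1/2}},\qquad e_j'=\Big(\frac{r\kappa Ht_j}{n\alpha_j}\Big)^{1/2}.
$$
Let $\widehat f_j\in\mathcal S_j$ minimize the continuous, coercive criterion
$$
R_j(f)=He^{H/2}t_j\big\{\widehat V(f-w)+e_j\|f-w\|^2\big\}_+^{1/2}+e_j'\|f\| .
$$
The proposed interval is $\widehat\theta\pm\widehat R$, where
$$
\widehat\theta=\frac1n\sum_{i=1}^n\Big\{\mathbb I(X_i=1)\int w\,dN_i+\sum_{j=1}^J\mathbb I(X_i\in I_j)\int\widehat f_j\,dN_i\Big\},
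$$
$$
\widehat R=\Big(\frac{\kappa}{n\alpha}\Big)^{1/2}+\sum_{j=1}^JR_j(\widehat f_j)+\frac{MHt_J}2 .
$$

We say that $P$ has *frailty of order $r$* if
$$
\lambda(t)=\lambda_Z(t):=\lambda_0(t)\,(Z_1+Z_2t+\cdots+Z_rt^{r-1})\tag{2}
$$
for a random vector $Z$ and an unknown baseline $\lambda_0$ bounded away from zero and infinity. Order one is the classical constant frailty, and order two adds a random slope. Let
$$
\ell_{n,1}=n^{-1/4},\qquad \ell_{n,r}=n^{-1/(4r-2)}\quad(r\ge2).
$$

**Theorem 4.**

(a) *For every $P\in\mathcal P$ and $n\ge2$, $\ \mathbb P(|\widehat\theta-\theta|\le\widehat R)\ge1-\alpha$.*

(b) *If $P\in\mathcal P$ has frailty of order $r$, then $\mathbb E\widehat R\le C\ell_{n,r}$. If $r=1$ and, more generally, $\lambda(t)=\lambda_0(t)Z(t)$ with $\sup_t\mathbb E\{Z(t)-Z(0)\}^2\le\eta^2$, then $\mathbb E\widehat R\le C(n^{-1/4}+\eta)$.*

(c) *Let $P$ have frailty of order $r$, with $\lambda$ bounded away from $0$ and $M$, and $h$ bounded away from $0$ and $H$. If $r\ge2$, assume that $Z$ has a Lebesgue density. Then every interval with coverage at least $1-\alpha$ throughout $\mathcal P_0$ has expected length at least $c\,\ell_{n,r}$ under $P$.*

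Coverage does not depend on model (2), which affects only the length. The lower bound holds at each law described in (c), and requires coverage only on the identified class $\mathcal P_0$.

**Remark 3.** The order need not be known. Intersecting the intervals over $r$, at levels $2^{-r}\alpha$, preserves coverage and attains all the rates at once. The exponent $1/4$ arises because a symmetric latent perturbation changes the observed law only at second order, as in overfitted mixtures (Chen, 1995). The slower rates for $r\ge2$ come from patients who exit very early.

#### 2.2.5 Two sample setting

Let $\Delta=\theta_1-\theta_2$ be the difference between two independent arms. It is zero whenever treatment leaves the law of $\lambda$ unchanged, whatever the effect on survival. The estimators above apply arm by arm, and two intervals at level $\alpha/2$ combine into a valid interval for $\Delta$.

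The lower bound in Theorem 2 also restricts methods that never estimate $\Delta$.

**Corollary 1.** *With at most $n$ patients per arm, there are $P,P',P''\in\mathcal P_\beta$, depending on $n$, with the following properties.*

(i) *$P'$ has the same law of $\lambda$ as $P$, so it differs only in mortality.*

(ii) *$P''$ has the same constant death hazard as $P$. Its intensity can be coupled to lie below that of $P$, and $\theta(P'')\le\theta(P)-c\varepsilon_n$.*

(iii) *With $P$ as the control arm, every test has the same rejection probability, up to $o(1)$, whether the treated arm follows $P'$ or $P''$.*

*In $\mathcal P_0$, the same holds with $\varepsilon_n$ replaced by $1$.*

This applies equally to tests based on the AUMCF, while-alive rates, win ratios or fitted frailty models.

## 3. A worked example

We use a bounded version of the frailty scenario of Gronsbell et al. (2024), on their time scale $[0,4]$ and without censoring. Let $\lambda(t)=Z$, where $Z=4$ with probability $1/4$ and $Z=0$ otherwise, so that $Z$ has mean 1 and variance 3. The death hazard is $g_1Z$, and treatment only halves $g_1$. The usual mean cumulative function is $(1-e^{-4g_1t})/(4g_1)$, which gives the following values by direct integration.

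| Summary | Treated, $g_1=0.1$ | Control, $g_1=0.2$ |
|---|---|---|
| Usual AUMCF | 5.01 | 3.50 |
| Events per unit time alive | 0.570 | 0.363 |
| Latent AUMCF | 8 | 8 |

The first two summaries indicate harm. Weighting each patient's $l$th event by $1.1^{l-1}$ in the treated arm and $1.2^{l-1}$ in the control arm gives expectation 8 in both. The same weights remain correct if $Z$ is redrawn at the jumps of an independent Poisson process, although the constant-frailty model is then false.

## 4. Discussion

For conditionally Poisson events, identification of the latent AUMCF needs no model for the frailty or for its link to death. Such models matter for precision. With an arbitrary frailty law and a smooth unknown link, the best rate is logarithmic. A proportional link restores the root-$n$ rate. Constancy of the frailty can be checked from the data and need not be assumed, at the unavoidable cost of an interval of order $n^{-1/4}$.

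There are three main limitations. First, (A1) excludes a direct effect of a non-fatal event on death or on later events, and the data cannot fully verify it. Second, (A2) excludes unbounded frailties such as the gamma. The constants in $\widehat R$ come from Chebyshev's inequality and will be very conservative at usual trial sizes, and the estimator in Theorem 2 is a theoretical construction. We have not run simulations. Third, when exit is by death, $\theta$ is a hypothetical quantity. It should be reported alongside survival and the usual AUMCF, which describes the total effect.

## Web Appendix A: Proofs

### A.1 Preliminaries

**Lemma 1.** *Let $N_0$ be Poisson with fixed intensity $\lambda\le M$, and let $f,f',\psi$ be bounded functions.*

(i) *$\mathbb E\prod_l\{1+f(T_l)\}=\exp\int f\lambda$.*

(ii) *The sum $Q=\sum_{l\ne l'}f(T_l)f'(T_{l'})$ has mean $\int f\lambda\int f'\lambda$, and $\mathbb EQ^2\le\kappa^2\|f\|^2\|f'\|^2$. Also $\mathbb E(\int f\,dN_0)^2\le\kappa\|f\|^2$.*

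(iii) *Suppose $\lambda$ is bounded away from zero. Let $L_z$ be the likelihood ratio on $[0,x]$ of the intensity $\lambda+z\psi\ge0$ against $\lambda$, and let $\sigma=\int_0^x\psi^2/\lambda$. For a finite signed measure $\nu$ on a bounded set of such $z$,*
$$
\mathbb E\Big\{\int L_z\,\nu(dz)\Big\}^2=\sum_{k\ge0}\frac{\sigma^k}{k!}\Big\{\int z^k\nu(dz)\Big\}^2 .
$$

*Proof.* Part (i) follows by conditioning on $N_0(1)$. For (ii), the factorial moment densities of $N_0$ are products of $\lambda$. Expanding $Q^2$ according to coincident indices gives one term with four distinct points, four terms with three, and two terms with two. By Cauchy–Schwarz, their total expectation is at most $(M^4+4M^3+2M^2)\|f\|^2\|f'\|^2$. The other claims in (ii) follow in the same way. For (iii), we have $L_z=\exp(-z\int_0^x\psi)\prod_{T_l\le x}\{1+z\psi(T_l)/\lambda(T_l)\}$. Part (i) gives $\mathbb E(L_zL_{z'})=e^{zz'\sigma}$, and we expand the exponential. ∎

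**Lemma 2.** *If the joint law of a latent variable and $X$ is reweighted by a density with values in $[1-\epsilon,1+\epsilon]$, the conditional hazard of $X$ is multiplied by at most $(1+\epsilon)/(1-\epsilon)$.*

*Proof.* The hazard at $t$ is the joint density at $t$ divided by the joint mass beyond $t$. Each changes by a factor in $[1-\epsilon,1+\epsilon]$. ∎

### A.2 Proof of Theorem 1

By (A1) and Lemma 1(i), for bounded $F$ and $f$,
$$
\mathbb E\Big[F(X)\prod_{T_l\le X}\{1+f(T_l)\}\Big]=\mathbb E\Big\{F(X)\exp\int f\lambda^X\Big\}.
$$
The observed law therefore determines the law of $(X,\lambda^X)$.

(a) In $\mathcal P_0$, every bounded measurable $F$ satisfies
$$
\mathbb E\{\mathbb I(X<1)F(X,\lambda^X)\}=\mathbb E\int_0^XF(t,\lambda^t)h(t,\lambda^t)\,dt .
$$
Suppose two models, with hazards $h$ and $h'$, give the same law of $(X,\lambda^X)$. Subtracting their identities with $F=h-h'$ gives $\mathbb E\int_0^X(h-h')^2dt=0$. Hence $\int h=\int h'$ almost surely on $\{X=1\}$. The formula
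$$
\mathbb EF(\lambda)=\mathbb E\big\{\mathbb I(X=1)\,e^{\int h}F(\lambda)\big\}
$$
then gives the same value in both models.

(b) Suppose $B=F_t(\lambda^t)$ almost surely under $P$ for each $t=2^{-j}$, and let $P'\in\mathcal P$ have the same observed law. These identities hold under $P'$ on $\{X=1\}$. Since $P'(X=1\mid\lambda)\ge e^{-H}$, they hold $P'$-almost surely. Taking the largest $t=2^{-j}\le X$ expresses $B$ as the same function of $(X,\lambda^X)$ in both models, so the means agree.

Conversely, suppose $\zeta=B-\mathbb E(B\mid\lambda^t)$ is not almost surely zero for some $t\in(0,1)$. The conditional exit density $p(x\mid\lambda)=h(x,\lambda)S(x\mid\lambda)$ is bounded away from zero. Reweight the law of $(\lambda,X)$ by
$$
1+\epsilon\,\mathbb I(X\le t)\,\zeta/p(X\mid\lambda).
$$
This adds the signed measure $\epsilon\zeta\,P(d\lambda)\,dx$ on $x\le t$. Since $\mathbb E(\zeta\mid\lambda^t)=0$, the law of $(X,\lambda^X)$ is unchanged. Draw the cause of exit from its original conditional law given $(X,\lambda^X)$, so that the observed law is unchanged too. By Lemma 2, the new law is in $\mathcal P$ for small $\epsilon$. Its value of $\theta$ is larger by $\epsilon t\,\mathbb E\zeta^2>0$. ∎

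### A.3 Proof of Theorem 2 and Corollary 1

**Upper bound.** Let $K=\lfloor c_0\log n/\log\log n\rfloor$ for a small constant $c_0$. Put $\varepsilon=K^{-\beta}$ and, in this subsection, $J=\lceil K^{\max(\beta,1)}\rceil$. Define
$$
z_j=J\int_{(j-1)/J}^{j/J}\lambda,\qquad Y_j=\mathbb I(X\ge j/J).
$$
Let $\mu(P)$ be the vector of all moments $\mathbb E(Y_j\prod_{i\le j}z_i^{k_i})$ with $j\le J$ and $\sum_ik_i\le2K$.

*The estimator.* Replace $z_i^{k_i}$ by $J^{k_i}$ times the falling factorial of order $k_i$ of the count in bin $i$. By (A1), averaging over patients gives an unbiased estimator $\widehat\mu$. Each summand is at most $[J\{1+N_0(1)\}]^{2K}$, so its second moment is at most $e^{CK\log K}$. There are at most $J(J+1)^{2K}$ coordinates. For $c_0$ small enough,
$$
\mathbb E\|\widehat\mu-\mu(P)\|_\infty\le e^{CK\log K}n^{-1/2}\le n^{-1/4}.
$$
Fix a countable subset of $\mathcal P_\beta$ whose moment vectors are dense in $\mu(\mathcal P_\beta)$. Let $\widehat P$ be its first element that minimizes the distance to $\widehat\mu$ up to $1/n$, and estimate $\theta$ by $\theta(\widehat P)$. With probability $1-O(n^{-1/8})$, we have $\|\mu(\widehat P)-\mu(P)\|_\infty\le n^{-1/8}$. As $\theta$ is bounded, it suffices to prove that for $P,P'\in\mathcal P_\beta$,
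$$
\|\mu(P)-\mu(P')\|_\infty\le n^{-1/8}\quad\Longrightarrow\quad|\theta(P)-\theta(P')|\le C\varepsilon.\tag{3}
$$

We use Jackson's theorem: a function in a fixed $C^\beta[0,M]$ ball has a polynomial approximation of degree $k\ge1$ with uniform error at most $Ck^{-\beta}$ (DeVore and Lorentz, 1993). Expanding it in Chebyshev polynomials shows that its absolute coefficients sum to at most $C^k$. Since $JC^K=n^{o(1)}$, the premise of (3) gives, for large $n$,
$$
|\mathbb E(Y_jp)-\mathbb E'(Y_jp)|\le\varepsilon^2\tag{4}
$$
for every polynomial $p(z_1,\dots,z_j)$ of degree at most $2K$ whose absolute coefficients sum to at most $JC^K$.

*Step 1: the links are close.* For $1\le j<J$, let $\gamma_j(z)=J\int_{j/J}^{(j+1)/J}g(t,z)\,dt$, and define $\gamma_j'$ likewise under $P'$. The paths are Lipschitz and $J^{-\min(\beta,1)}\le\varepsilon$. Uniformly in $\lambda$, it follows that $J\int_{j/J}^{(j+1)/J}h=\gamma_j(z_j)+O(\varepsilon)$, and hence
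$$
J\,\mathbb E(Y_j-Y_{j+1}\mid\lambda)=\mathbb E(Y_j\mid\lambda)\{\gamma_j(z_j)+O(\varepsilon)\}.\tag{5}
$$
Let $p$ and $p'$ be the degree-$K$ approximations of $\gamma_j$ and $\gamma_j'$, evaluated at $z_j$. Put
$$
u=p-p',\qquad s^2=\mathbb E'(Y_ju^2),\qquad \Phi=J(Y_j-Y_{j+1})u-Y_jpu .
$$
By (5), Cauchy–Schwarz and (4),
$$
|\mathbb E\Phi|\le C\varepsilon(s+\varepsilon),\qquad|\mathbb E'\Phi+s^2|\le C\varepsilon s,\qquad|\mathbb E\Phi-\mathbb E'\Phi|\le2\varepsilon^2 .
$$
Therefore $s\le C\varepsilon$. Since $\mathbb E'(Y_j\mid\lambda)\ge e^{-H}$, we obtain $\mathbb E'|\gamma_j(z_j)-\gamma_j'(z_j)|\le C\varepsilon$.

*Step 2: the inverse weights are nearly polynomial.* Let $G=J^{-1}\sum_{j<J}\gamma_j(z_j)$ and $\bar B=J^{-1}\sum_jw(j/J)z_j$. Then $e^G\mathbb E(Y_J\mid\lambda)=1+O(\varepsilon)$ and $\bar B=B+O(\varepsilon)$. The same holds under $P'$ with its own $G'$, and Step 1 gives $\mathbb E'|G-G'|\le C\varepsilon$. Thus
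$$
\theta(P)=\mathbb E(Y_Je^G\bar B)+O(\varepsilon),\qquad\theta(P')=\mathbb E'(Y_Je^G\bar B)+O(\varepsilon).
$$
Let $G_k$ be $G$ with each $\gamma_j$ replaced by its degree-$k$ approximation, and set
$$
\Gamma=1+\sum_{l=1}^K\frac{(G_{\lfloor K/l\rfloor})^l}{l!}.
$$
This polynomial has degree at most $K$, and its absolute coefficients sum to at most $C^K$. Moreover,
$$
|e^G-\Gamma|\le\sum_{l=1}^K\frac{lC^l}{l!}\Big(\frac{2l}K\Big)^\beta+\sum_{l>K}\frac{H^l}{l!}\le C\varepsilon .
$$
Applying (4) to $\Gamma\bar B$ proves (3).

**Lower bound.** Now take $K=\lceil3\log n/\log\log n\rceil$ and $m=\lceil\beta\rceil+1$, and let all exits be deaths. Let $U$ be uniform on $(0,\pi)$ and let $\xi$ be a random sign. Set
$$
Z=\frac M2+\frac M4\cos U,\qquad\lambda(t)=Z+\xi b\,(t-\tfrac12)_+,\qquad b=\min(L,M/4).
$$
Define $\psi_K(Z)=\sin^{2m}U\cos KU$, extended by zero outside the range of $Z$. Each differentiation in $Z$ lowers the power of $\sin U$ by at most two and contributes a factor $O(K)$. So $\psi_K\in C^{m-1}[0,M]$, with $\|\psi_K^{(j)}\|_\infty\le CK^j$ for $j<m$.

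With $h_0=\min(H,L)/2$ and a small $\epsilon>0$, consider three models.

| Model | $\mathbb E(\xi\mid U)$ | $S(t\mid\lambda)$ |
|---|---|---|
| $P$ | $\frac12\cos KU$ | $e^{-h_0t}$ |
| $P'$ | $\frac12\cos KU$ | $e^{-h_0t}\{1-\epsilon\min(2t,1)\psi_K(Z)\}$ |
| $P''$ | $\frac12\cos KU-\frac\epsilon4\sin^{2m}U$ | $e^{-h_0t}$ |

Under $P'$, the link is $h_0+2\epsilon\psi_K/(1-2t\epsilon\psi_K)$ before time $1/2$ and $h_0$ afterwards. Its difference from $h_0$ has supremum at most $C\epsilon$ and, by interpolation between derivatives, Hölder norm at most $C\epsilon K^\beta$. All three models are therefore in $\mathcal P_\beta$ when $\epsilon=cK^{-\beta}$. They are in $\mathcal P_0$ when $\epsilon$ is a small constant. In either case,
$$
\theta(P')-\theta(P'')=\theta(P)-\theta(P'')=\frac{\epsilon b}4\,\mathbb E(\sin^{2m}U)\int w(t)(t-\tfrac12)_+dt\ \ge\ c\epsilon .
$$

We compare $P'$ and $P''$ using densities relative to the product of the law of $X$ under $P$, the law of $U$, and a fair sign. For $X=x\le1/2$, the observed events do not involve $\xi$. After averaging over $\xi$, the densities differ by $\epsilon(2/h_0-2x)\psi_K(Z)$. For $x>1/2$, they differ by
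$$
-\epsilon\sin^{2m}U\,\{\cos KU+\tfrac14\xi\cos2KU\}.
$$
Both differences are bounded linear combinations of $\cos kU$ with $k\ge K-2m$. They are therefore orthogonal to all polynomials in $Z$ of degree below $K-2m$.

For each $(x,\xi)$, apply Lemma 1(iii) with reference intensity $M/2+\xi b(t-\frac12)_+$, $\psi=1$ and $z=Z-M/2$. By Cauchy–Schwarz, the total variation distance between the observed laws for one patient is at most
$$
C\Big(\sum_{k\ge K-2m}C^k/k!\Big)^{1/2}=n^{-3/2+o(1)}.
$$
For $n$ patients the distance tends to zero, so every estimator has risk at least $c\epsilon$ under $P'$ or $P''$. This proves both lower bounds. Finally, given $U$, the sign $\xi$ is stochastically smaller under $P''$ than under $P$. This supplies the coupling in Corollary 1, whose other claims have just been shown. ∎

### A.4 Proof of Theorem 3

Let $g^*=g+\delta$ be bounded and nonnegative. Condition on $\lambda$ and on an event at time $u$. The earlier events remain Poisson and are independent of $X$. By Lemma 1(i),
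$$
\mathbb E\phi(g^*)=\mathbb E\int w(u)\lambda(u)\exp\Big\{\int_0^u(\delta_0+\delta_1\lambda)\Big\}du
=\theta+\sum_q\int\delta_qk_q+O\Big(\sum_q\|\delta_q\|^2\Big).\tag{6}
$$
Since $N_0(1)$ has all exponential moments, we also have $\mathbb E\{\phi(g^*)-\phi(g)\}^2\le C\max_q\|\delta_q\|_\infty^2$.

Fix $q$ and drop it from the notation. We have $\mathbb E\,dA=\rho\,ds$ and $\mathbb E\,dN^{(q)}=g\rho\,ds$. The assumptions make $\rho$ and $k$ Lipschitz and keep $\rho$ away from zero, so $v=k/\rho$ is Lipschitz.

Let $J=\lceil n^{1/3}\rceil$. Let $\bar g$ and $\bar v$ be the $\rho$-weighted bin averages of $g$ and $v$, which have uniform error $O(1/J)$. On bin $j$, let $\widehat a_j$ be the mean increment of $A$ in one half of the sample, and put $a_j=\mathbb E\widehat a_j\asymp1/J$. The mean increments of $A$ and $N^{(q)}$ have variances $O\{1/(nJ)\}$. Since $J^2/n\to0$, Chebyshev's inequality gives
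$$
\max_j|\widehat a_j/a_j-1|=o_p(1),\qquad\|\widehat g-\bar g\|_\infty=o_p(1),\qquad\|\widehat g-\bar g\|^2=O_p(J/n).
$$
In particular, $\|\widehat g-g\|^2=O_p(n^{-2/3})$. Because $\int(\bar g-g)\bar v\rho=0$,
$$
\int(\widehat g-g)k=\sum_j(\widehat g_j-\bar g_j)\bar v_ja_j+O_p(n^{-2/3})=\sum_j(\widehat g_j-\bar g_j)\bar v_j\widehat a_j+O_p(n^{-2/3}),
$$
where the second equality uses Cauchy–Schwarz.

With probability tending to one, the last sum is the half-sample average of $\int\bar v\,(dN^{(q)}-\bar g\,dA)$. This variable has mean zero and converges in $L^2$ to $\int v\,(dN^{(q)}-g\,dA)$. Conditionally on this half, the centered average of $\phi(\widehat g)-\phi(g)$ over the other half is $o_p(n^{-1/2})$. Using (6) and combining the halves gives
$$
\widetilde\theta-\theta=n^{-1}\sum_{i=1}^n\Psi_i+o_p(n^{-1/2}).
$$
The central limit theorem completes the proof. ∎

### A.5 Proof of Theorem 4(a) and (b)

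**Coverage.** By Lemma 1(ii), $\widehat V(f)$ is unbiased for
$$
V(f)=\mathbb E\Big\{\mathbb I(X=1)\Big(\int f\lambda\Big)^2\Big\}.
$$
Represent the quadratic form $\widehat V-V$ in an orthonormal basis of the span of $w$ and $\mathcal S_j$. Its squared Frobenius norm has mean at most $(r+1)^2\kappa^2/n$. By Markov's inequality, with probability at least $1-\alpha_j$,
$$
V(f-w)\le\widehat V(f-w)+e_j\|f-w\|^2\quad\text{for all }f\in\mathcal S_j.\tag{7}
$$

Next, $\mathbb P(X\in I_j\mid\lambda)\le Ht_j$, and patients with $X\in I_j$ are observed throughout $(0,t_j]$. The same argument in an orthonormal basis of $\mathcal S_j$ shows that, with probability at least $1-\alpha_j$,
$$
\Big|\frac1n\sum_i\mathbb I(X_i\in I_j)\int f\,dN_i-\mathbb E\Big\{\mathbb I(X\in I_j)\int f\lambda\Big\}\Big|\le e_j'\|f\|\quad\text{for all }f\in\mathcal S_j.\tag{8}
$$
Since $\|w\|^2=1/3$, the contribution of completers to $\widehat\theta$ is within $\{\kappa/(n\alpha)\}^{1/2}$ of $\mathbb E\{\mathbb I(X=1)B\}$ with probability at least $1-\alpha/3$. As $\sum_j\alpha_j<\alpha/3$, all these events hold together with probability at least $1-\alpha$.

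For each fixed $f\in\mathcal S_j$, (A2) and Cauchy–Schwarz give
$$
\Big|\mathbb E\Big\{\mathbb I(X\in I_j)\Big(\int f\lambda-B\Big)\Big\}\Big|\le Ht_j\,\mathbb E\Big|\int(f-w)\lambda\Big|\le He^{H/2}t_jV(f-w)^{1/2}.
$$
Together with (7) and (8), this bounds the error from group $j$ by $R_j(f)$ simultaneously for all $f\in\mathcal S_j$, and so for $\widehat f_j$. The omitted term satisfies $0\le\mathbb E\{\mathbb I(X<t_J)B\}\le MHt_J/2$. Summing proves (a).

**Length.** For any deterministic $f_j\in\mathcal S_j$, we have $R_j(\widehat f_j)\le R_j(f_j)$. Also $\mathbb E|\widehat V(f)-V(f)|\le e_j\|f\|^2$ for every bounded $f$. Jensen's inequality gives
$$
\mathbb ER_j(\widehat f_j)\le Ct_j\big\{V(f_j-w)^{1/2}+e_j^{1/2}\|f_j-w\|\big\}+e_j'\|f_j\|.\tag{9}
$$

To choose $f_j$, let $\omega$ be any function taking values between the positive bounds of $\lambda_0$. Consider the matrix with entries
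$$
\int_{(i-1)/r}^{i/r}s^{k-1}\omega(s)\,ds,\qquad1\le i,k\le r.
$$
It is invertible, since otherwise a nonzero polynomial of degree below $r$ would have a root in each of $r$ disjoint open intervals. The set of such $\omega$ is weak-$*$ compact and the entries are continuous on it, so the inverses are uniformly bounded. Taking $\omega(s)=\lambda_0(t_js)$ and rescaling, we find $f_j\in\mathcal S_j$ with
$$
\int(f_j-w)\lambda_0(s)s^{k-1}ds=0\quad(k=1,\dots,r),\qquad\|f_j\|\le Ct_j^{1/2-r}.
$$
Under (2), $V(f_j-w)=0$. Hence (9) gives
$$
\mathbb E\widehat R\le C\Big[n^{-1/2}+t_J+\sum_{j=1}^Jt_j^{3/2-r}(n\alpha_j)^{-1/4}+\sum_{j=1}^Jt_j^{1-r}(n\alpha_j)^{-1/2}\Big].
$$
For $r=1$, use $\alpha_j^{-1}\le Cj^2$. The two sums are $O(n^{-1/4})$ and $O(J^2n^{-1/2})$, and $t_J\le n^{-1/2}$. For $r\ge2$, use $\alpha_j^{-1}\le C(J+1-j)^2$ and $n^{-1/4}\asymp t_J^{r-1/2}$. The sums are then $O(t_J)$ and $O(t_J^r)$. In both cases $\mathbb E\widehat R\le C\ell_{n,r}$.

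For the last claim, with $r=1$, we have
$$
\int(f_j-w)\lambda=\int(f_j-w)\lambda_0(s)\{Z(s)-Z(0)\}\,ds,\qquad\int|f_j-w|\lambda_0\le2\int w\lambda_0 .
$$
Minkowski's inequality gives $V(f_j-w)^{1/2}\le C\eta$. Since $\sum_jt_j\le1$, this adds at most $C\eta$ to the bound. ∎

### A.6 Proof of Theorem 4(c)

We use a two-point argument for interval length, as in Low (1997). Suppose $P,P'\in\mathcal P_0$ and their $n$-sample observed laws are within total variation distance $(1-2\alpha)/2$. Under $P$, a valid interval then contains both $\theta(P)$ and $\theta(P')$ with probability at least $(1-2\alpha)/2$. Our $P$ belongs to $\mathcal P_0$, because any initial segment of the path determines $Z$. It remains to find such a $P'$ with $\theta(P')-\theta(P)\ge c\,\ell_{n,r}$.

Draw $Z$, $X$ and the cause of exit from $P$, and draw an independent fair sign $\xi$. Among patients with $X\le t$, select each with probability $a(Z)$, independently of $\xi$, and call this event $E$. Keep the exit time and cause unchanged. Off $E$, set $(Z',\xi')=(Z,\xi)$. The new intensity is
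$$
\lambda'=\lambda_{Z'}+\xi'\psi .
$$
We now specify $t$, $a$, $\psi$ and the value of $(Z',\xi')$ on $E$. Throughout, $\epsilon$ and $c_1$ are small constants.

*Case $r=1$.* Take $t=1/2$, $a=\epsilon$ and $\psi=c_1n^{-1/4}\mathbb I_{(1/2,1]}$. On $E$, set $(Z',\xi')=(Z,1)$. Relative to the law of $(Z,\xi,X)$, the law of $(Z',\xi',X)$ has density $1+\epsilon\xi\,\mathbb I(X\le1/2)$. The value of $\theta$ increases by $\mathbb P(E)\int w\psi\ge cn^{-1/4}$.

*Case $r\ge2$.* Let $p_Z$ be the density of $Z$, and put $v=(0,\dots,0,b)$ for a small constant $b>0$. Take
$$
t=c_1\ell_{n,r},\qquad a(z)=\epsilon\min\Big\{1,\frac{p_Z(z+v)}{p_Z(z)}\Big\},\qquad\psi(s)=b\lambda_0(s)s^{r-1}\mathbb I(s\le t).
$$
On $E$, set $(Z',\xi')=(Z+v,-1)$. For these patients, $\lambda'-\lambda_Z$ is zero up to time $t$ and equals $b\lambda_0(s)s^{r-1}$ afterwards. Continuity of translation in $L^1$ gives $\mathbb Ea(Z)>0$ for small $b$. The conditional exit density is bounded above and below, so $\mathbb P(E)\ge ct$, and $\theta$ increases by at least $ct$. Since $p_Z(z-v)a(z-v)\le\epsilon p_Z(z)$, the density of $(Z',\xi',X)$ relative to $(Z,\xi,X)$ lies in $[1-\epsilon,1+C\epsilon]$.

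In both cases, Lemma 2 keeps the hazard given $(Z',\xi')$ below $H$ when $\epsilon$ is small. For small $b$ and $c_1$, the path $\lambda'$ stays bounded away from $0$ and $M$.

*Distance between the observed laws.* Condition on $Z$, the exit data and $\mathbb I_E$. On $E$, the intensity before exit is unchanged. Off $E$, it is an equal mixture of $\lambda_Z+\psi$ and $\lambda_Z-\psi$. By Lemma 1(iii), the conditional chi-square divergence is
$$
\cosh\sigma-1\le C\|\psi\|^4\le Cc_1^4/n .
$$
Discarding the latent variables cannot increase divergence. For $n$ patients it is therefore at most $\exp(Cc_1^4)-1$. Choosing $c_1$ small makes the total variation distance less than $(1-2\alpha)/4$.

*Membership in $\mathcal P_0$.* Add $\delta\xi'\lambda_0(s)s^r$ to $\lambda'(s)$, where $\delta>0$ may depend on $n$. Near zero, $\lambda'/\lambda_0$ is now a polynomial. Its leading coefficient reveals $\xi'$, and its other coefficients then reveal $Z'$. The exit hazard is thus a function of the past of the path, and the model lies in $\mathcal P_0$ for small $\delta$. For fixed $n$, the resulting changes in $\theta$ and in total variation tend to zero with $\delta$. A sufficiently small $\delta$ gives the required $P'$. ∎

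## References

Baer, B. R., Bui, T., Mork, D., Strawderman, R. L. and Ertefaie, A. (2023). Causal inference for the expected number of recurrent events in the presence of a terminal event. arXiv:2306.16571.

Cai, T. T. and Low, M. G. (2011). Testing composite hypotheses, Hermite polynomials and optimal estimation of a nonsmooth functional. *Annals of Statistics* 39.

Chen, J. (1995). Optimal rate of convergence for finite mixture models. *Annals of Statistics* 23.

Claggett, B. L., McCaw, Z. R., Tian, L., et al. (2022). Quantifying treatment effects in trials with multiple event-time outcomes. *NEJM Evidence* 1.

DeVore, R. A. and Lorentz, G. G. (1993). *Constructive Approximation*. Springer.

Fang, X., Zhao, D. and Li, F. (2026). Doubly robust estimation of while-alive estimands in individually-randomized and cluster-randomized trials. arXiv:2608.15969.

Ghosh, D. and Lin, D. Y. (2000). Nonparametric analysis of recurrent events and death. *Biometrics* 56.

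Good, I. J. and Toulmin, G. H. (1956). The number of new species, and the increase in population coverage, when a sample is increased. *Biometrika* 43.

Gronsbell, J., McCaw, Z. R., Nogues, I.-E., Kong, X., Cai, T., Tian, L. and Wei, L. J. (2024). Nonparametric estimation of the total treatment effect with multiple outcomes in the presence of terminal events. arXiv:2412.09304.

Hengartner, N. W. (1997). Adaptive demixing in Poisson mixture models. *Annals of Statistics* 25.

Huang, C.-Y. and Wang, M.-C. (2004). Joint modeling and estimation for recurrent event processes and failure time data. *Journal of the American Statistical Association* 99.

Janvin, M., Young, J. G., Ryalen, P. C. and Stensrud, M. J. (2024). Causal inference with recurrent and competing events. *Lifetime Data Analysis* 30.

Kuroki, M. and Pearl, J. (2014). Measurement bias and effect restoration in causal inference. *Biometrika* 101.

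Last, G. and Penrose, M. (2017). *Lectures on the Poisson Process*. Cambridge University Press.

Liu, L., Wolfe, R. A. and Huang, X. (2004). Shared frailty models for recurrent events and a terminal event. *Biometrics* 60.

Low, M. G. (1997). On nonparametric confidence intervals. *Annals of Statistics* 25.

Lyu, T., Bornkamp, B., Mueller-Velten, G. and Schmidli, H. (2023). Bayesian inference for a principal stratum estimand on recurrent events truncated by death. *Biometrics* 79.

Mao, L. (2023). Nonparametric inference of general while-alive estimands for recurrent events. *Biometrics* 79.

Miao, W., Geng, Z. and Tchetgen Tchetgen, E. J. (2018). Identifying causal effects with proxy variables of an unmeasured confounder. *Biometrika* 105.

Putter, H. and van Houwelingen, H. C. (2015). Dynamic frailty models based on compound birth–death processes. *Biostatistics* 16.

Robins, J. M. and Rotnitzky, A. (1992). Recovery of information and adjustment for dependent censoring using surrogate markers. In *AIDS Epidemiology: Methodological Issues*. Birkhäuser.

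Wang, M.-C., Qin, J. and Chiang, C.-T. (2001). Analyzing recurrent event data with informative censoring. *Journal of the American Statistical Association* 96.

Wu, M. C. and Bailey, K. R. (1989). Estimation and comparison of changes in the presence of informative right censoring: conditional linear model. *Biometrics* 45.

Wu, Y. and Yang, P. (2016). Minimax rates of entropy estimation on large alphabets via best polynomial approximation. *IEEE Transactions on Information Theory* 62.
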